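# Look-ahead removal for deterministic top-down tree transducers is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether a deterministic top-down tree transducer with regular look-ahead is equivalent to one without look-ahead. Both transducers may be partial and may copy, delete and erase without restriction. In particular, it is decidable whether a deterministic bottom-up tree translation is top-down deterministic. We also show that the least number of look-ahead states needed for a translation is computable.

## 1. Introduction

We write *dtla* for a deterministic top-down tree transducer with regular look-ahead, and *dtop* for one without look-ahead. A dtop *with inspection* has its domain further restricted by a deterministic top-down tree automaton.

### Previous results

Look-ahead removal asks whether a given dtla is equivalent to a dtop. Choffrut [1] solved the analogous problem for strings. For trees, the best previous results known to us are the following.

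* Engelfriet, Maneth and Seidl [5] decide the problem for *total* dtlas, provided a "difference bound" is supplied. They compute such a bound for total dtlas that are ultralinear and bounded erasing. They also treat output-monadic and depth-uniform dtlas, and leave the general case open.
* Maneth and Seidl [10] decide the problem, with or without inspection, when the given and the sought transducer are both linear or both *uniform-copying* (all copies of an input subtree are processed in the same state). They exhibit a deterministic bottom-up translation that is realized by a dtop but by no uniform-copying dtop. They leave unrestricted dtops open, and also ask about reducing the look-ahead automaton.
* Maneth, Seidl and Vu [11] decide whether an arbitrary dtla is equivalent to a *linear* dtop, or to a homomorphism.

### New results

**Theorem 1.** Let $f$ be the partial function realized by an arbitrary given dtla. Each of the following questions is decidable, and a witnessing transducer can be constructed when the answer is yes.

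* **(a)** Is there a dtop that extends $f$, that is, agrees with $f$ on $\operatorname{dom} f$?
* **(b)** Is $f$ realized by a dtop with inspection?
* **(c)** Is $f$ realized by a dtop?
* **(d)** Given a look-ahead automaton $B$, is $f$ realized by a dtla with look-ahead automaton $B$?

**Corollary 2.** It is decidable whether a deterministic bottom-up tree transducer is equivalent to a dtop. From any dtla one can compute an equivalent dtla with the least possible number of look-ahead states.

This settles the problems left open in [5] and [10]. The main new tool is Theorem 3: if two trees stay at bounded distance under all compositions of finitely many substitutions, then their distance obeys an explicit bound. Section 4 deduces (a) and (b). Section 5 proves (c) and (d) through a counting criterion for removing inspection.

We reuse four known ideas: earliest transducers [4], comparing the outputs for different look-ahead states [5], spending delayed constant output on inspection [10], and unification over infinite trees [2, 8].

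## 2. Preliminaries

Input and output trees are finite trees over ranked alphabets $\Sigma$ and $\Delta$. Height is written $\operatorname{ht}$, and a leaf has height $0$. A *direction* is a pair $(a,i)$ with $1\le i\le\operatorname{rank}(a)$. The *address* of a node is the word of directions leading to it, so it records the labels of the node's proper ancestors. The subtree of $s$ at address $\alpha$ is $s/\alpha$.

A dtla has a complete deterministic bottom-up automaton $(P,\delta)$, called its look-ahead automaton, and a finite set $Q$ of states. It has at most one axiom $\operatorname{ax}(p)$ for each $p\in P$. It has at most one right-hand side $\operatorname{rhs}(q,a,p_1,\dots,p_k)$ for each $q\in Q$, $a\in\Sigma$ of rank $k$, and $p_i\in P$. Axioms and right-hand sides are $\Delta$-trees that may have *calls* as additional leaves: $q'(x_0)$ in axioms, and $q'(x_i)$ with $1\le i\le k$ in right-hand sides.

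The value $[\![q]\!](a(s_1,\dots,s_k))$ is $\operatorname{rhs}(q,a,\delta(s_1),\dots,\delta(s_k))$ with each $q'(x_i)$ replaced by $[\![q']\!](s_i)$. The translation of $s$ is $\operatorname{ax}(\delta(s))$ with each $q'(x_0)$ replaced by $[\![q']\!](s)$. A value is undefined if anything needed for it is undefined. A dtop is a dtla with $|P|=1$, and then $P$ is omitted.

We use these standard facts.

* **(F1)** Equivalence of dtlas is decidable ([6]; see [9, Theorem 2]).
* **(F2)** Inverse images of regular tree languages under dtlas, in particular domains, are effectively regular. Every deterministic bottom-up transducer can be converted into a dtla [3, 9].
* **(F3)** The domain of a dtop is top-down deterministic, that is, accepted by a deterministic top-down automaton [3]. Such languages are closed under intersection, and it is decidable whether a regular tree language is one ([7]; see [10, Section 4]).

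The restriction of a dtop to a regular language is effectively realized by a dtla, so (F1) applies to such restrictions.

For a tree language $L$, put $\alpha^{-1}L=\{s/\alpha : s\in L\text{ has the address }\alpha\}$. The nonempty sets of this form are the *residuals* of $L$. A symbol $a$ is *allowed* in a residual $S$ if it labels the root of some tree in $S$. In that case we write $S_{a,i}=(a,i)^{-1}S$.

If $L$ is top-down deterministic, a residual $S=\alpha^{-1}L$ is the language of the state reached along $\alpha$. Hence, for allowed $a$,
$$a(s_1,\dots,s_k)\in S\iff s_i\in S_{a,i}\text{ for all }i. \tag{1}$$

## 3. An explicit bound on bounded distance

This section does not involve transducers and has its own notation.

Fix finite nonempty sets $D$ of directions and $X$ of variables. Let $\mathcal T$ be the set of finite trees whose leaves are labelled by variables and whose inner nodes are unlabelled, with exactly one child for each $i\in D$. We write $\langle t_i\rangle$ for the tree with children $(t_i)_{i\in D}$. Nodes are words in $D^*$.

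For $\pi\in D^\omega$, let $\pi[n,n')$ be its factor from position $n$ up to but excluding $n'$. Let $\ell(t,\pi)$ be the depth of the unique leaf of $t$ on $\pi$. Define the pseudometric
$$d(s,t)=\max_{\pi\in D^\omega}|\ell(s,\pi)-\ell(t,\pi)|.$$
It satisfies $d(\langle s_i\rangle,\langle t_i\rangle)=\max_i d(s_i,t_i)$ and $|\operatorname{ht}s-\operatorname{ht}t|\le d(s,t)$.

Let $\Gamma$ be a finite set of substitutions $X\to\mathcal T$. We write them on the right, so words $u\in\Gamma^*$ act by $t(ue)=(tu)e$. Let $m\ge2$ bound the number of distinct trees that are variables or subtrees of some $xe$ with $x\in X$, $e\in\Gamma$.

Then $|X|\le m$ and $\operatorname{ht}(xu)\le m|u|$. Moreover, for fixed $u=e_1\cdots e_k$, the trees $xu$ together have at most $mk$ distinct non-variable subtrees. Indeed, each has the form $te_{j+1}\cdots e_k$ with $t$ a subtree of some $x'e_j$.

**Theorem 3.** Let $a_0,b_0\in X$. If $\sup_{u\in\Gamma^*}d(a_0u,b_0u)$ is finite, then it is at most $m^{23m^2}$.

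For the rest of this section, assume that the supremum is finite.

### 3.1 A congruence

Call an equivalence $\equiv$ on $\mathcal T$ a *cancellative congruence* if
$$\langle s_i\rangle\equiv\langle t_i\rangle\iff s_i\equiv t_i\text{ for all }i.$$
Let $\approx$ be the least one containing all pairs $(a_0u,b_0u)$. Then:

* **(C1)** $s\approx t$ implies $su\approx tu$ for all $u$.
* **(C2)** $s\approx t$ implies $\sup_u d(su,tu)<\infty$.

In each case the conclusion defines a cancellative congruence containing the generating pairs.

By (C1), $\Gamma^*$ acts on classes by $[t]u=[tu]$. By cancellation, $D^*$ acts partially on classes by $[\langle t_j\rangle]/i=[t_i]$. This is undefined on classes that contain only variables. Induction on $|w|$ gives:

* **(C3)** If $c/w$ is defined, then $(cu)/w=(c/w)u$.
* **(C4)** If $c/w=[t']$, then some $t\in c$ has $t/w=t'$.

We also have:

* **(C5)** Let $x,a\in X$ and $[x]/y=[a]$. If $au/w=a$ with $w\ne\varepsilon$, then $\operatorname{ht}(xu^j)\to\infty$.

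For (C5), take $t\approx x$ with $t/y=a$. Then $\operatorname{ht}(tu^j)\ge j$, and (C2) applies.

**Lemma 4.** The set $G$ of all defined classes $[x]/w$, with $x\in X$ and $w\in D^*$, has at most $m^3$ elements.

*Proof.* In this proof we also use substitutions $\varphi$ from $X$ to possibly infinite trees with arbitrary leaf labels. The kernel of such a $\varphi$ on $\mathcal T$ is a cancellative congruence. Say that $\varphi$ *solves* $u$ if $a_0u\varphi=b_0u\varphi$.

For finite $E\subseteq\Gamma^*$, let $\equiv_E$ be the least cancellative congruence containing $(a_0u,b_0u)$ for $u\in E$. Let $U_E$ consist of the variables and all subtrees of the trees in these pairs. An *$E$-block* is a class of $\equiv_E$ restricted to $U_E$. It is *free* if it contains only variables.

Unfold each block $\beta$ into a possibly infinite tree $\theta(\beta)$. If $\beta$ is free, $\theta(\beta)$ is a leaf labelled $\beta$. If $\langle t_i\rangle\in\beta$ and $t_i$ lies in the block $\beta_i$, then $\theta(\beta)=\langle\theta(\beta_i)\rangle$. Cancellation makes this independent of the choice of $\langle t_i\rangle$.

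Let $\theta_E$ send each variable to the unfolding of its block. By induction on $t$, it sends every $t\in U_E$ to the unfolding of its block. Thus $\theta_E$ solves every word in $E$. We make two observations.

(i) *If $\varphi$ solves every word in $E$, then $\varphi=\theta_E\psi$, where $\psi$ sends each free block to the common value of $\varphi$ on it.* Indeed, $\varphi$ is constant on blocks. The maps $\beta\mapsto\varphi(\beta)$ and $\beta\mapsto\theta(\beta)\psi$ agree on free blocks and satisfy the same recursion on the others. So they agree to every depth.

(ii) *If $\theta_E$ does not solve $u$, then $E'=E\cup\{u\}$ has fewer free blocks than $E$.* Each free $E'$-block is a union of free $E$-blocks. If their numbers were equal, the free blocks would coincide. Then (i) would give $\theta_{E'}=\theta_E$, although $\theta_{E'}$ solves $u$.

Start with $E=\emptyset$. While $\theta_E$ fails to solve some word in $\{\varepsilon\}\cup E\Gamma$, add that word to $E$. By (ii), this stops with $|E|\le m$ and with all words in $E$ of length at most $m-1$. Hence
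$$|U_E|\le m+m^2(m-1)\le m^3.$$

For this final $E$ and each $e\in\Gamma$, the substitution $e\theta_E$ solves every word in $E$. By (i), $e\theta_E=\theta_E\psi_e$ for some $\psi_e$. Therefore, whenever $\theta_E$ solves $u$, it solves $ue$. Since it solves $\varepsilon$, it solves every word, and so its kernel contains $\approx$.

Now suppose that $t\in U_E$ and $[t]/i$ is defined. Then $t\theta_E$ is not a leaf, so the block of $t$ contains some $\langle t_j\rangle$. Since $\equiv_E$ is contained in $\approx$, we get $[t]/i=[t_i]$ with $t_i\in U_E$. Thus every class in $G$ meets $U_E$. ∎

Call a class $c$ *cyclic* if $c/w=c$ for some $w\neq\varepsilon$. Let $H$ be the set of all defined classes $c/z$ with $c$ cyclic and $z\in D^*$. Then
$$H\subseteq G\qquad\text{and}\qquad Hu\subseteq H\quad(u\in\Gamma^*). \tag{2}$$
The second inclusion follows from (C3). For the first, let $c/w=c$ with $w\ne\varepsilon$, and take $t\in c$. The leaf $x$ of $t$ on $w^\omega$ satisfies $[x]/z=c$ for a suitable $z$.

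### 3.2 The loop lemma

Think of the leaves of $a_0u$ and $b_0u$ on $\pi$ as two heads moving along a tape. The next lemma bounds the growth of their gap, from $y$ to $y'$, during a common loop.

**Lemma 5.** Put $\lambda=m^7$. Suppose $a,b\in X$, $u\in\Gamma^*$ and $y,y',z\in D^*$ satisfy
$$[b]/y=[b]/y'=[a],\qquad bu/yz=b,\qquad au/zy'=a,\qquad |y|\ge m^3.$$
Then $|y'|<\lambda(|y|+\lambda^2+2)$.

*Proof.* Suppose not. Put $c=[b]$, $w=yz$ and $w'=y'z$. We will show that iterating $u$ crosses repetitions of $w$ and of $w'$ equally fast, while iterating another word $v$ crosses repetitions of $w$ strictly faster. Alternating the two will stretch gaps by arbitrarily large factors.

**Step 1: loops at $c$.** By Lemma 4, two prefixes of $y$ lead from $c$ to the same class. Hence $[a]\in H$. By (C3), $cu/y=cu/y'=[a]u$, and so
$$cu/w'=([a]u)/z=cu/w=c.$$
By (2), $c\in H$. By (C3), $cu^{i+1}/w=cu^{i+1}/w'=cu^i$ for all $i$. In particular, $cu^i/w^i=c$.

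Since $H$ is finite, $cu^i=cu^{i+k}$ for some $i$ and some $k\ge1$. Applying $/w^i$ gives $c=cu^k$. Thus $w$ and $w'$ both act as the inverse of $u$ on the orbit $\{cu^i:i\ge0\}$. On this orbit, $y$ and $y'$ also act alike. With $U=u^k$, $W=w^k$ and $W'=(w')^k$, we obtain
$$cU=c/W=c/W'=c,\qquad c/w^jy=c/(w')^jy'\quad(j\ge0). \tag{3}$$

Let $S$ be the strongly connected component of $c$ under the action of $D^*$. By (C3), every word in $\Gamma^*$ that fixes $c$ fixes all classes in $S$. Put $Y=\{x\in X:[x]\in S\}$.

**Step 2: a short word that always makes progress.** We find $v\in\Gamma^*$ with
$$cv=c,\qquad |v|<m^6,\qquad xv\notin X\text{ for all }x\in Y.$$

Let $x\in Y$. Since $bU/W=b$, (C5) gives $xU^j\notin X$ for some $j$. So there is a word $v_x$ with $cv_x=c$ and $xv_x\notin X$. These two conditions are checked by an automaton with states $H\times(X\cup\{*\})$, where $*$ means "not a variable". We may therefore choose $|v_x|<m^3(m+1)\le m^5$.

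Start with $v=\varepsilon$. While some $x\in Y$ has $x'=xv\in X$, append $v_{x'}$ to $v$. Here $x'\in Y$ because $v$ fixes $S$ pointwise. At most $m$ rounds are needed.

**Step 3: crossing times under $v$.** Let $V$ be the set of trees whose class lies in $S$ and which are variables or subtrees of some $xv$. Then $|V|\le\lambda$. All trees in $V$, and all trees $xv$, have height at most $\lambda$.

Define a deterministic automaton with costs on $V$. From $t$ it can read $i\in D$ whenever $[t]/i\in S$:

* if $t\notin X$, it moves to $t/i$ at cost $0$;
* if $t\in X$, it moves to $tv/i$ at cost $1$.

By Step 2, the new state exists and has class $[t]/i$. Hence the automaton can read from $t$ every word $\zeta$ with $[t]/\zeta\in S$. Let $\tau(t,\zeta)$ be the total cost. By induction on $|\zeta|$, this is the least $j$ such that $\zeta$ is a node of $tv^j$. Consequently
$$|\zeta|/\lambda-1\le\tau(t,\zeta)\le|\zeta|. \tag{4}$$

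We claim that for $t\approx t'$ in $V$ and all such $\zeta$,
$$|\tau(t,\zeta)-\tau(t',\zeta)|\le\lambda^2. \tag{5}$$
Let $\kappa=\sup_j d(tv^j,t'v^j)$, which is finite by (C2). If $\zeta$ is a node of $tv^j$, then deleting at most $\kappa$ final letters gives a node of $t'v^j$. Each remaining letter costs at most $1$. By symmetry, the difference in (5) is at most $\kappa$.

It follows that in the product automaton started at $(t,t')$, every reachable cycle has equal costs in its two components. Otherwise, repeating it would make the difference unbounded. Deleting cycles from a run leaves fewer than $|V|^2$ transitions, which proves (5).

Compare the runs from $b$ on $(yz)^j$ and $(y'z)^j$. By (3), they enter corresponding factors $z$ in equivalent states. By (4), (5) and our supposition on $|y'|$,
$$\tau(b,(w')^j)-\tau(b,w^j)\ge j\bigl(|y'|/\lambda-1-|y|-\lambda^2\bigr)\ge j.$$
Runs on periodic words are ultimately periodic. So there are rationals $\mu<\mu'$, positive by (4), with
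$$\tau(b,W^j)=\mu j+O(1),\qquad \tau(b,(W')^j)=\mu'j+O(1).$$

**Step 4: crossing times under $U$.** We have $bU^i/W^i=b$. By (C4), choose $t\approx b$ with $t/y'=a$. Since $y'(zy')^{ki}=(W')^iy'$, we have $tU^i/(W')^iy'=a$. By (C2),
$$\ell(bU^i,(W')^\omega)=i|W'|+O(1).$$

Thus, for $p\in\{v,U\}$ and $Z\in\{W,W'\}$, the least $i$ such that $Z^j$ is a node of $bp^i$ equals $\sigma(p,Z)j+O(1)$, where
$$\sigma(v,W)=\mu,\qquad\sigma(v,W')=\mu',\qquad\sigma(U,W)=\sigma(U,W')=1.$$
Whenever $i=\sigma(p,Z)j$ is an integer, it follows that
$$\ell(bp^i,Z^j\pi)=|Z^j|+O(1),\quad\text{uniformly in }j\text{ and }\pi\in D^\omega. \tag{6}$$
For the lower bound, $Z^{j-O(1)}$ is a node of $bp^i$, because $\sigma(p,Z)>0$. For the upper bound, only $O(1)$ applications of $p$ remain when $Z^j$ first becomes a node, and each application adds bounded depth.

**Step 5: pointers.** Let $\pi$ be an infinite concatenation of blocks $W$ and $W'$. A *pointer* is a pair $(x,n)\in X\times\mathbb N$ with $[x]=c/\pi[0,n)$. Its position is $n$. At every block boundary $n$, the pair $(b,n)$ is a pointer.

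A word $p\in\{U,v\}^*$ moves $(x,n)$ to $(x',n')$, where
$$n'=n+\ell(xp,\pi[n,\infty)),\qquad x'=xp/\pi[n,n').$$
The result is a pointer, because $[x]\in S$ is fixed by $p$. Moving by $p$ and then by $p'$ is the same as moving by $pp'$. We need the following stability property.

> **(∗)** For every $\delta$ there is a number $\Lambda(\delta)$, independent of $\pi$ and $p$, such that $p$ moves any two pointers at distance at most $\delta$ to pointers at distance at most $\Lambda(\delta)$.

To prove it, take pointers $(x,n)$ and $(x',n')$ with $n\le n'\le n+\delta$, and put $\zeta=\pi[n,n')$. Then $[x]/\zeta=[x']$. By (C4), fix $t\approx x$ with $t/\zeta=x'$, depending only on $(x,\zeta,x')$. The second pointer moves to position $n+\ell(tp,\pi[n,\infty))$. So the new distance is at most $d(xp,tp)$. There are finitely many triples $(x,\zeta,x')$, and (C2) gives (∗).

**Step 6: stretching.** Let $\rho=\mu'/\mu>1$. Fix $r\ge1$ with $\rho^r|W'|>\Lambda(|W'|)$. Take $N_0$ such that all $N_i=\rho^iN_0$ and all $\mu'N_i$, for $0\le i\le r$, are integers. There are arbitrarily large such $N_0$. Below, constants in $O(1)$ may depend on $r$ but not on $N_0$.

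Put $Z_0=(W')^{N_0}$, and for $1\le i\le r$ put
$$Z_{2i-1}=W^{N_i},\quad Z_{2i}=(W')^{N_i},\quad p_{2i-1}=v^{\mu'N_{i-1}}=v^{\mu N_i},\quad p_{2i}=U^{N_i}.$$
Let $\pi=Z_0Z_1\cdots Z_{2r}W^\omega$ and $n_j=|Z_0\cdots Z_{j-1}|$.

By (6), $p_j$ moves $(b,n_{j-1})$ to position $n_j+O(1)$, and moves $(b,n_j)$ to position $n_{j+1}+O(1)$. By (∗), the same holds for pointers that start within $O(1)$ of these. By induction, $p_1\cdots p_{2r}$ moves $(b,n_0)$ and $(b,n_1)$ to pointers at distance
$$n_{2r+1}-n_{2r}+O(1)=\rho^rN_0|W'|+O(1).$$

On the other hand, apply (∗) to the pointers $(b,n)$ at consecutive block boundaries of $Z_0$. By the triangle inequality, the same distance is at most $N_0\Lambda(|W'|)$. For large $N_0$ this contradicts the choice of $r$. ∎

### 3.3 Proof of Theorem 3

Fix $e_1\cdots e_n\in\Gamma^*$ and $\pi\in D^\omega$. Let $a_i$ and $A_i$ be the label and depth of the leaf of $a_0e_1\cdots e_i$ on $\pi$. Define $b_i$ and $B_i$ likewise from $b_0$. The sequences $A_i$ and $B_i$ start at $0$ and are nondecreasing, with increments at most $m$.

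Put $\delta_i=A_i-B_i$. By symmetry it suffices to bound $\delta_n$, and we may assume $\delta_n\ge m^3$. Let $i_0$ be least such that $\delta_i\ge m^3$ throughout $[i_0,n]$. Then $\delta_{i_0}\le m^3+m\le m^4$. On this interval, cancellation gives
$$[b_i]/\pi[B_i,A_i)=[a_i].$$

*Claim.* If $i_0\le i<j\le n$ and $(a_i,b_i)=(a_j,b_j)$, then $\delta_j\le m^{21}\delta_i$.

If $B_j\ge A_i$, apply Lemma 5 with
$$u=e_{i+1}\cdots e_j,\quad y=\pi[B_i,A_i),\quad z=\pi[A_i,B_j),\quad y'=\pi[B_j,A_j).$$
It gives $\delta_j<\lambda(\delta_i+\lambda^2+2)\le\lambda^3\delta_i$.

If $B_j<A_i$, then $B$ increases in fewer than $\delta_i$ steps between $i$ and $j$. These steps split $[i,j]$ into at most $\delta_i$ stretches on which $B$ is constant. In each stretch, $A$ increases at most $m^2$ times. Otherwise some pair $(a,b)$ would repeat within the stretch with an increase of $A$ in between. The intervening word $u$ would satisfy $bu=b$ and $au/w=a$ with $w\ne\varepsilon$, contradicting (C5). Hence
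$$\delta_j\le\delta_i+m(m^2+1)\delta_i\le m^{21}\delta_i,$$
and the claim follows.

Starting at $i_0$, jump to the last index carrying the current pair $(a_i,b_i)$. Unless this index is $n$, take one further step and repeat. There are at most $m^2$ rounds, and each multiplies $\delta$ by at most $m^{22}$. Therefore $\delta_n\le m^{4+22m^2}\le m^{23m^2}$. ∎

## 4. Removing look-ahead

Let $M$ be a dtla with translation $f$ and domain $L$. If $L=\emptyset$, all answers in Theorem 1 are yes, so assume $L\neq\emptyset$.

Write $L_p$ for the set of trees with look-ahead state $p$. By (F2) we may refine the look-ahead automaton so that $L=\bigcup_{p\in F}L_p$ for some $F\subseteq P$. We discard unreachable look-ahead states and fix a tree $s_p\in L_p$ for each $p$. Each residual of $L$ is a union of sets $L_p$, and the finitely many residuals are computable.

### 4.1 A normal form

Call a dtop *typed* if each state $r$ carries a residual $S(r)$ of $L$, its type, such that:

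* states called in the axiom have type $L$;
* $r$ has a rule for $a$ exactly when $a$ is allowed in $S(r)$;
* states called on $x_i$ in that rule have type $S(r)_{a,i}$.

Then $[\![r]\!]$ is defined on all of $S(r)$. Call a typed dtop *normal* if moreover:

* for each $r$, the trees in $[\![r]\!](S(r))$ do not all have the same root label;
* distinct states of the same type differ on some tree of that type;
* all states are reachable from the axiom.

The next lemma is the earliest construction of [4], in the form we need.

**Lemma 6.** From any dtop extending $f$ one can construct a normal dtop extending $f$.

*Proof.* First pair the states with residuals, starting with $L$ in the axiom. Keep only reachable pairs and their rules for allowed symbols. By induction on reachability, $[\![r]\!]$ is defined on all of $S$ for each such pair $(r,S)$. So all required rules exist, and the result is typed.

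Next let $\operatorname{pre}(r)$ be the largest common prefix of the trees in $[\![r]\!](S(r))$. It has a hole at each topmost node where their labels differ, and it is computable by (F2). For each hole $w$, introduce a state $(r,w)$ of type $S(r)$, intended to compute $s\mapsto[\![r]\!](s)/w$.

For an axiom or right-hand side $\xi$, form $\xi^+$ by replacing each call $r'(x_i)$ by $\operatorname{pre}(r')$, with each hole $w'$ filled by $(r',w')(x_i)$. The new axiom is $\operatorname{ax}^+$. The new rule for $(r,w)$ and $a$ has right-hand side $\operatorname{rhs}(r,a)^+/w$.

This subtree exists. As $a(s_1,\dots,s_k)$ ranges over $S(r)$, each $s_i$ ranges over all of $S(r)_{a,i}$. So the output label varies at every call of $\operatorname{rhs}(r,a)^+$, and no such call lies strictly above $w$. By induction on the input, each new state computes its intended function on its type.

Finally, among states with the same type and the same function on that type, choose one and redirect all calls to it. By induction on the input, these functions are preserved. Delete unreachable states. ∎

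### 4.2 Applying Theorem 3

A *step* is a tuple $\sigma=(a,i,p_1,\dots,p_k)$, where $a$ has rank $k$ and $1\le i\le k$. Its *direction* is $(a,i)$, its *top* is $\delta(a,p_1,\dots,p_k)$, and its *bottom* is $p_i$. Its context is $a(s_{p_1},\dots,s_{p_k})$ with the $i$th subtree replaced by a hole.

A *chain* is a sequence $\chi=p\,\sigma_1\cdots\sigma_n$ with $p\in F$, in which the top of $\sigma_1$ is $p$ and the top of each later step is the bottom of its predecessor. It *ends in* the bottom of $\sigma_n$, or in $p$ if $n=0$. Its *trace* is its word of directions. Let $C_\chi$ be the composition of the contexts of its steps.

For a step $\sigma$ and $q\in Q$, obtain $q\sigma$ from $\operatorname{rhs}(q,a,p_1,\dots,p_k)$ as follows. Replace each $q'(x_i)$ by a leaf $q'$, and each $q'(x_j)$ with $j\ne i$ by $[\![q']\!](s_{p_j})$. This defines a partial substitution. Put
$$M(\chi)=\operatorname{ax}(p)\,\sigma_1\cdots\sigma_n,$$
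reading each call $q(x_0)$ in the axiom as a leaf $q$. If $\chi$ ends in $p'$ and $s\in L_{p'}$, then $C_\chi[s]\in L$. So $M(\chi)$ is defined, and
$$f(C_\chi[s])=M(\chi)\bigl[q\leftarrow[\![q]\!](s)\bigr]. \tag{7}$$

**Lemma 7.** One can compute $K$ from $M$ such that the following holds whenever some dtop extends $f$. If $\chi$ and $\chi'$ have the same trace, and $M(\chi)$ has a label $g\in\Delta$ at address $w$ while $M(\chi')$ does not, then $\operatorname{ht}(M(\chi)/w)\le K$.

*Proof.* Let $D$ be the set of directions of $\Delta$, with an unused direction added if there is none. Encode a tree $t$ over $\Delta\cup Q$ as a tree $\hat t$ of the kind used in Section 3:

* leaves in $Q$ are kept, and $\Delta$-leaves become a variable $\bot$;
* $g(t_1,\dots,t_k)$ with $k\ge1$ becomes an inner node with child $\hat t_i$ in direction $(g,i)$ and $\bot$ in every other direction.

The encoding preserves height and has two further properties.

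(E1) If $t$ and $t'$ arise from one tree by replacing leaves with trees of height at most $c$, then $d(\hat t,\hat t')\le c$.

(E2) If $t$ has label $g\in\Delta$ at $w$ and $t'$ does not, then $\operatorname{ht}(t/w)\le d(\hat t,\hat t')+1$.

Property (E1) is immediate, as is (E2) when $g$ has rank $0$. Otherwise, take $\pi$ through $w$ and a deepest leaf of $t/w$. Then $\ell(\hat t,\pi)=|w|+\operatorname{ht}(t/w)$, whereas $\ell(\hat t',\pi)\le|w|+1$.

Now take the variables $a_0,b_0,\bot$ and all $(j,p,p',q)\in\{1,2\}\times P^2\times Q$. We regard the last kind as states *tagged* with $(j,p,p')$. The set $\Gamma$ has two kinds of substitutions.

* For $p,p'\in F$, send $a_0$ to the encoding of $\operatorname{ax}(p)$ with states tagged $(1,p,p')$. Send $b_0$ to the encoding of $\operatorname{ax}(p')$ with states tagged $(2,p,p')$.
* Let $\sigma,\sigma'$ be steps with the same direction, with tops $p,p'$ and bottoms $\bar p,\bar p'$. Send $(1,p,p',q)$ to the encoding of $q\sigma$ tagged $(1,\bar p,\bar p')$. Send $(2,p,p',q)$ to the encoding of $q\sigma'$ tagged $(2,\bar p,\bar p')$.

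Every unspecified or undefined image is $\bot$.

If $u\in\Gamma^*$ spells two chains $\chi,\chi'$ with the same trace, then $a_0u$ and $b_0u$ encode $M(\chi)$ and $M(\chi')$, up to tags. In any other nonempty word, the first letter that does not fit turns all leaves of both trees into $\bot$. Their shapes do not change at that letter or afterwards.

Suppose a dtop $N$ extends $f$. Let $\chi,\chi'$ have the same trace and end in $p,p'$. The inputs $C_\chi[s_p]$ and $C_{\chi'}[s_{p'}]$ consist of the same labelled path, with trees from the finite set $\{s_{p''}:p''\in P\}$ attached. Their images under $N$ therefore arise from one tree by replacing calls with trees from a fixed finite set. By (7), these images also arise from $M(\chi)$ and $M(\chi')$, respectively, by inserting trees from a fixed finite set.

By (E1) and the triangle inequality, $\sup_u d(a_0u,b_0u)<\infty$. Theorem 3 and (E2) show that $K=m^{23m^2}+1$ works, where $m$ is computed from $\Gamma$. ∎

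### 4.3 Proof of Theorem 1(a) and (b)

We bound the size of every normal dtop $N$ extending $f$. Compute a bound $\eta$ on the heights of all defined values $[\![q]\!](s)$ and $f(s)$, where $q\in Q$ and $s$ has the form $s_p$ or $a(s_{p_1},\dots,s_{p_k})$.

Let $r$ be a state of $N$. Since $r$ is reachable, there are an input address $\alpha$ and an output address $w$ such that $S(r)=\alpha^{-1}L$ and
$$f(s)/w=[\![r]\!](s/\alpha)\quad\text{for all }s\in L\text{ having the address }\alpha.$$
For each $p$ with $L_p\subseteq S(r)$, there is a chain $\chi_p$ with trace $\alpha$ that ends in $p$. It can be read off any $s\in L$ with $s/\alpha\in L_p$. By (7),
$$[\![r]\!](s)=M(\chi_p)\bigl[q\leftarrow[\![q]\!](s)\bigr]/w\qquad(s\in L_p). \tag{8}$$
For each such $p$ there are two cases.

1. We have $w=w'w''$, where $w'$ addresses a leaf $q\in Q$ of $M(\chi_p)$. Then $[\![r]\!](s)=[\![q]\!](s)/w''$ on $L_p$. Taking $s=s_p$ gives $|w''|\le\eta$.

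2. The subtree $t=M(\chi_p)/w$ exists and has a root label $g\in\Delta$. Then $[\![r]\!](s)=t[q\leftarrow[\![q]\!](s)]$ on $L_p$. By normality, some $s'\in L_{p'}\subseteq S(r)$ gives $[\![r]\!](s')$ a different root label. By (8), $M(\chi_{p'})$ does not have $g$ at $w$. Lemma 7 gives $\operatorname{ht}(t)\le K$.

So on each $L_p\subseteq S(r)$, the function $[\![r]\!]$ has a description, $(q,w'')$ or $t$, from a computable finite set. By normality, the type and these descriptions determine $r$. This gives a computable bound on the number of states of $N$.

If $a$ is allowed in $S(r)$, some tree $s=a(s_{p_1},\dots,s_{p_k})$ lies in $S(r)$. The two cases give
$$\operatorname{ht}(\operatorname{rhs}(r,a))\le\operatorname{ht}([\![r]\!](s))\le K+\eta.$$
The axiom has height at most $\eta$.

By Lemma 6, if any dtop extends $f$, then one in a computable finite list does. For each candidate, test by (F1) whether its restriction to $L$ equals $f$. This proves (a).

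By (F3), $f$ is realized by a dtop with inspection exactly when $L$ is top-down deterministic and some dtop extends $f$. This proves (b). ∎

## 5. Removing inspection

We prove a relative statement that yields both (c) and (d).

**Proposition 8.** Given $M$ and a top-down deterministic language $R\supseteq L$, it is decidable whether there is a dtop whose restriction to $R$ equals $f$. If there is, one can be constructed.

Two conditions are necessary: $L$ is top-down deterministic, and some dtop extends $f$. Both are decidable. Assume they hold, and construct a normal dtop $N$ extending $f$.

A *sort* is a pair $h=(L_h,R_h)=(\alpha^{-1}L,\alpha^{-1}R)$ with $L_h\neq\emptyset$. There are finitely many sorts, and they are computable. Let $h_0=(L,R)$. Call $h$ *critical* if $L_h\ne R_h$. For $a$ allowed in $L_h$, define $h_{a,i}$ componentwise.

An *$h$-prefix* is either a hole of sort $h$, or a tree $a(\tau_1,\dots,\tau_k)$ where $a$ is allowed in $L_h$ and each $\tau_i$ is an $h_{a,i}$-prefix. By (1), filling the holes of an $h_0$-prefix gives a tree in $L$ exactly when each hole of sort $h$ receives a tree in $L_h$. The same holds for $R$ and $R_h$.

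For an $h_0$-prefix $\tau$, let $N(\tau)$ be the output of $N$ with the calls on holes left unevaluated. Define:

* $\operatorname{out}(\tau)$, the number of $\Delta$-leaves of $N(\tau)$;
* $\operatorname{miss}(\tau)$, the number of holes of critical sort on which $N(\tau)$ has no call.

**Lemma 9.** Some dtop has restriction $f$ to $R$ if and only if $\operatorname{miss}(\tau)\le\operatorname{out}(\tau)$ for every $h_0$-prefix $\tau$.

*Proof of necessity.* Let $N'$ be such a dtop. Since $\tau$ has a completion in $L$, the tree $N'(\tau)$ is defined.

Let $o$ be a hole counted by $\operatorname{miss}(\tau)$, of sort $h$. Then $N'(\tau)$ has a call on $o$, say at address $w_o$. Otherwise we could complete $\tau$ to a tree in $L$ and then change the subtree at $o$ to one in $R_h\setminus L_h$. This would give a tree in $R\setminus L$ on which $N'$ is defined.

Let $s$ range over the completions of $\tau$ in $L$. As computed by $N'$, the subtree $f(s)/w_o$ depends only on the filling of $o$. As computed by $N$, it does not depend on that filling. Holes can be filled independently, so this subtree is constant.

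Choose a leaf in this subtree. The labels on the whole output path to that leaf are independent of $s$. By normality, no call of $N(\tau)$ lies on that path. So the chosen leaf is a $\Delta$-leaf of $N(\tau)$. The addresses $w_o$ are distinct leaves of $N'(\tau)$, hence pairwise incomparable. Different holes therefore give different leaves.

*Proof of sufficiency.* We postpone the output of leaves and use them to visit input nodes that $N$ ignores. The point is to do this with finitely many states.

**Configurations.** A *configuration* is a pair $\gamma=(h,\mathbf n)$, where $\mathbf n$ assigns a multiplicity in $\mathbb N$ to each state of $N$ of type $L_h$. Let $\gamma_0$ have sort $h_0$ and count the calls in the axiom. Let $b$ be the number of $\Delta$-leaves in the axiom.

For $a$ allowed in $L_h$, take $\mathbf n(r)$ copies of $\operatorname{rhs}(r,a)$ for each $r$. Let $\operatorname{gain}(\gamma,a)$ count the $\Delta$-leaves in these copies. Let $\gamma_{a,i}$ be the configuration of sort $h_{a,i}$ that counts their calls on $x_i$. A configuration is *reachable* if it arises from $\gamma_0$ by such steps.

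Define the deficit of an $h$-prefix as follows. For a hole, it is $1$ if $h$ is critical and $\mathbf n=0$, and it is $0$ otherwise. Further,
$$\operatorname{def}(\gamma,a(\tau_1,\dots,\tau_k))=\sum_i\operatorname{def}(\gamma_{a,i},\tau_i)-\operatorname{gain}(\gamma,a).$$
Put $\operatorname{need}(\gamma)=\sup_\tau\operatorname{def}(\gamma,\tau)\in\mathbb N\cup\{\infty\}$.

We have $\operatorname{def}(\gamma_0,\tau)=\operatorname{miss}(\tau)-\operatorname{out}(\tau)+b$, so the hypothesis gives $\operatorname{need}(\gamma_0)\le b$. Choosing the $\tau_i$ independently gives
$$\sum_i\operatorname{need}(\gamma_{a,i})\le\operatorname{need}(\gamma)+\operatorname{gain}(\gamma,a). \tag{9}$$
Hence every reachable configuration has finite need.

**Finitely many configurations suffice.** Write $(h,\mathbf n)\preceq(h,\mathbf n')$ if $\mathbf n\le\mathbf n'$ and the two vectors have the same support. By induction on prefixes, $\gamma\preceq\gamma'$ implies $\operatorname{need}(\gamma')\le\operatorname{need}(\gamma)$.

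By Dickson's lemma, every set of configurations has finitely many $\preceq$-minimal elements, and each member lies above one of them. So need is bounded on the reachable configurations.

Apply Dickson's lemma again, separately for each value of need. We get a finite set $Z$ of reachable configurations, containing $\gamma_0$, such that every reachable $\gamma$ has a representative $\lfloor\gamma\rfloor\in Z$ with
$$\lfloor\gamma\rfloor\preceq\gamma,\qquad\operatorname{need}(\lfloor\gamma\rfloor)=\operatorname{need}(\gamma).$$

**The transducer.** For each $\gamma=(h,\mathbf n)\in Z$, the dtop $N'$ has two kinds of states:

* *workers* $(\gamma,r,j)$, for $1\le j\le\mathbf n(r)$;
* *tokens* $(\gamma,c,j)$, for nullary $c\in\Delta$ and $1\le j\le\operatorname{need}(\gamma)$.

These states have rules exactly for the symbols allowed in $L_h$. For such a symbol $a$, put $\gamma_i=\lfloor\gamma_{a,i}\rfloor$ and define the rules as follows.

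1. Give each worker $(\gamma,r,j)$ its own copy of $\operatorname{rhs}(r,a)$.
2. In these copies, replace each call $r'(x_i)$ by a worker call $(\gamma_i,r',j')(x_i)$. Choose the indices so that every worker of $\gamma_i$ is called on $x_i$ at least once. This is possible because $\gamma_i\preceq\gamma_{a,i}$.
3. Regard the $\Delta$-leaves of these copies and the numbers $1,\dots,\operatorname{need}(\gamma)$ as resources. By (9), assign distinct resources to all pairs $(i,j')$ with $1\le j'\le\operatorname{need}(\gamma_i)$.
4. If a leaf labelled $c$ is assigned to $(i,j')$, replace it by $(\gamma_i,c,j')(x_i)$. The resulting copies are the workers' right-hand sides.
5. The right-hand side of a token $(\gamma,c,j)$ is $(\gamma_i,c,j')(x_i)$ if $j$ is assigned to $(i,j')$. It is $c$ if $j$ is unassigned.

In the axiom, replace the calls bijectively by calls of the corresponding workers of $\gamma_0$. Then choose $\operatorname{need}(\gamma_0)\le b$ of its $\Delta$-leaves, and replace the $j$th chosen leaf $c$ by $(\gamma_0,c,j)(x_0)$.

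**Correctness.** By induction on $s\in L_h$, a worker $(\gamma,r,j)$ outputs $[\![r]\!](s)$ and a token $(\gamma,c,j)$ outputs $c$. Thus $N'$ extends $f$.

Next let $\alpha^{-1}L\neq\emptyset$. By induction on $\alpha$, there is $\gamma\in Z$ of sort $(\alpha^{-1}L,\alpha^{-1}R)$ such that the states called at $\alpha$ include every worker of $\gamma$, and a token of $\gamma$ with each index $1\le j\le\operatorname{need}(\gamma)$. If the sort is critical, then $\gamma$ has a worker or has need at least $1$. So some state of $\gamma$ is called at $\alpha$.

Finally, let $s\in R\setminus L$. Descend from the root, keeping the current subtree in $R_h\setminus L_h$ for the current sort $h$. By (1), we can continue whenever the current label is allowed in $L_h$. We therefore reach a node of critical sort whose label is not allowed. A state called there has no rule, so $N'$ is undefined on $s$. ∎

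*Proof of Proposition 8.* Run two searches in parallel. The first looks for a prefix $\tau$ with $\operatorname{miss}(\tau)>\operatorname{out}(\tau)$. The second enumerates dtops and tests by (F1) whether their restriction to $R$ equals $f$. By Lemma 9, exactly one search succeeds. ∎

*Proof of Theorem 1(c) and (d).* For (c), let $R$ be the set of all input trees.

For (d), let $s^\sharp$ be $s$ with each label $a$ replaced by $(a,p_1,\dots,p_k)$, where the $p_i$ are the states of $B$ at the node's children. The set $R$ of all trees $s^\sharp$ is top-down deterministic: the automaton checks each label against the state announced by its parent. The function $f^\sharp(s^\sharp)=f(s)$ is effectively realized by a dtla, whose look-ahead checks the annotation.

Rules with look-ahead $B$ are exactly dtop rules over the annotated alphabet. Axioms that depend on the look-ahead state can be simulated by a fresh initial state. This state reads the annotated root, selects the axiom, and expands its calls by one rule each. Hence $f$ is realized with look-ahead $B$ exactly when some dtop has restriction $f^\sharp$ to $R$. Proposition 8 decides this. ∎

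*Proof of Corollary 2.* The first statement follows from (F2) and Theorem 1(c). For the second, apply Theorem 1(d) to the finitely many look-ahead automata with at most as many states as the given one. ∎

## 6. Remarks

**Smallest look-ahead automata are not unique.** This answers the last question in [10]. On binary trees with leaves $0$ and $1$, let $f$ return the exclusive-or of the leftmost and rightmost leaves. A dtop that outputs a single leaf reads only one input path, so no dtop realizes $f$. The two-state automaton computing the leftmost leaf suffices as look-ahead, since the transducer can then walk to the rightmost leaf. The mirror-image automaton also suffices. The two induce different partitions of the input trees, so they are not isomorphic.

**Scope.** We do not determine the complexity of these problems. Section 4 gives an explicit finite search, while Section 5 proves termination without a running-time bound. The results of [10, 11] that require the *sought* transducer to be linear or uniform-copying answer different questions and complement Theorem 1.
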